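# When do the secondary classes of transversely homogeneous foliations take finitely many values?

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a connected linear semisimple Lie group, $P$ a closed subgroup with finitely many components, and $q=\dim G/P$. A *$(G,G/P)$-foliation* $\mathcal F$ of $M$ is given by a flat $G$-bundle and a section of the associated $G/P$-bundle transverse to the horizontal foliation. It has a characteristic homomorphism $\Delta_{\mathcal F}:H(WO_q)\to H(M;\mathbb R)$. The Godbillon–Vey class $GV$ is a multiple of $h_1c_1^q$.

A manifold has *finite type* if it is homotopy equivalent to a finite complex. Call $\sigma\in H(WO_q)$ *finite* if $\Delta_{\mathcal F}(\sigma)$ takes finitely many values on each manifold of finite type, as $\mathcal F$ ranges over its $(G,G/P)$-foliations.

### Known results

Brooks–Goldman [BG] and Heitsch [He] proved that all classes are finite for transversely projective foliations. The strongest results I know of are due to Álvarez López and Nozawa [AN].

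* They give a sufficient condition for finiteness: the map $H(G_{\mathbb C}/P)\to H(G/P)$ vanishes in positive degrees.
* They deduce finiteness for boundaries of rank one symmetric spaces, except conformal spheres of even dimension.
* For those spheres they give a noncompact manifold on which $GV$ takes infinitely many values. They state that they know no compact example.

Their finiteness theorem asks only that $\pi_1M$ be finitely presented. Hantout [Ha] has related results, which I know only through [AN]; according to [AN], they do not imply the rank one theorem.

### New results

In §2 we attach to each $\sigma$ a *variation* $\delta\sigma$, computable by finite-dimensional linear algebra.

**Theorem A.** *A homogeneous class $\sigma$ is finite if and only if $\delta\sigma=0$.*

*If $\delta\sigma\ne0$, there are a connected manifold $M$ of finite type, a homology class $[Y]$ of $M$, and $(G,G/P)$-foliations $\mathcal F_m$ $(m\in\mathbb Z)$ with the same holonomy, such that*
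$$\langle\Delta_{\mathcal F_m}(\sigma),[Y]\rangle=mc,\qquad c\neq0 .$$
*If $G/P$ is compact, $M$ can be taken closed.*

In the next two theorems, $\mathfrak p=\operatorname{Lie}P$ is parabolic and contains no nonzero ideal of $\mathfrak g$. Geometries are listed up to isomorphism and finite coverings.

**Theorem B.** *Exactly one of the following holds.*

**(I)** *The geometry is in the following table. Then $GV$ takes infinitely many values on some closed manifold.*

| | $\mathfrak g$ | $G/P$ |
|---|---|---|
| (a) | $\mathfrak{so}(2a+1,2b+1)$, $a+b\ge1$ | the conformal quadric of signature $(2a,2b)$ |
| (b) | $\mathfrak{sl}_n(\mathbb R)$, $n\ge4$ | $\mathrm{Gr}_2(\mathbb R^n)$ |
| (c) | $\mathfrak{sl}_n(\mathbb H)$, $n\ge2$ | $\mathbb HP^{n-1}$ |
| (d) | $\mathfrak e_{6(-26)}$, $\mathfrak e_{6(6)}$ | the Cayley plane and its split form |
| (e) | $\mathfrak{sl}_n(\mathbb C)$; $\mathfrak{sp}_{2n}(\mathbb C)$; $\mathfrak{so}_{2n+1}(\mathbb C)$; $\mathfrak g_2(\mathbb C)$ | $\mathbb CP^{n-1}$; $\mathbb CP^{2n-1}$; the quadric $Q^{2n-1}$; either $G/P$ with $P$ maximal |

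**(II)** *The geometry is real projective space under $\mathfrak{sl}_n(\mathbb R)$, or $\mathfrak p$ is maximal and both $\mathfrak g$ and the Langlands factor $\mathfrak m$ of $\mathfrak p$ have compact Cartan subalgebras. Then $GV$ is finite and not identically zero.*

**(III)** *In all other cases $GV$ vanishes for every $(G,G/P)$-foliation.*

*In particular, $GV$ is finite for every flag manifold of odd dimension.*

**Theorem C.** *In the following families, all classes of $H(WO_q)$ are finite exactly under the stated condition. When it fails, some class takes infinitely many values on a closed manifold.*

1. *$\mathfrak p$ minimal, in any real rank: $\mathfrak g\not\cong\mathfrak{so}(2a+1,1)$ for all $a\geq1$.*
2. *$\mathfrak g$ complex simple: $\mathfrak p$ is a Borel subalgebra and $\mathfrak g\ne\mathfrak{sl}_2(\mathbb C)$.*
3. *$\mathfrak g=\mathfrak{sl}_n(\mathbb R)$, with blocks of sizes $n_1,\dots,n_k$: either at most one $n_i$ exceeds $1$, or $k\ge3$ and the $n_i$ exceeding $1$ are all $2$ or all $3$.*

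Theorem A replaces the sufficient condition of [AN] by an exact one, on manifolds of finite type. Theorem C(1) extends their rank one theorem to all ranks. It includes the full flag manifold of $SL_3(\mathbb C)$, where their hypothesis fails because the Euler class extends to $G_{\mathbb C}/P$. Theorem B(a) with $b=0$ gives the missing compact examples in every even codimension.

Vanishing and nonvanishing of $GV$ for homogeneous foliations were studied earlier, for instance in [KT, Pi, As]. What is new in Theorem B is the division between (I) and (II).

**Example.** Let $B$ be a closed oriented hyperbolic 3-manifold. Its unit tangent bundle $B\times S^2$ carries the weak stable foliation, which has $GV\ne0$. Let $\phi_m:S^2\to S^2$ have degree $m$. Pull the foliation back by the submersions
$$B\times S^2\times SO(3)\to B\times S^2,\qquad (b,x,k)\mapsto(b,k\phi_m(x)).$$
On $B\times S^2\times\{1\}$, the integral of $GV$ is $m$ times a nonzero constant.

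## 2. The variation

Let $H$ be a maximal compact subgroup of the identity component $P_0$, and let $K\supset H$ be maximal compact in $G$. A flat $G$-bundle over $M$ with a reduction to $H$ gives a map $C^*(\mathfrak g,\mathfrak h)\to\Omega(M)$. If the reduction comes from a foliation $\mathcal F$, then $\Delta_{\mathcal F}$ is the composite of this map with a universal map $H(WO_q)\to H(\mathfrak g,\mathfrak h)$ [KT, BE]. We use the same letter for $\sigma$ and its universal image.

Choose homogeneous generators of the rings of invariant polynomials:
$$I(\mathfrak g)=\mathbb R[f_1,\dots,f_r],\qquad I(\mathfrak k)=\mathbb R[z_k],\qquad I(\mathfrak h)=\mathbb R[x_j].$$
Write $f_i|_{\mathfrak k}=F_i(z)$ and $z_k|_{\mathfrak h}=Z_k(x)$. The symbol $\deg$ denotes polynomial degree, which is half the cohomological degree.

Let $\omega$ be the Maurer–Cartan form, and $\omega_{\mathfrak k},\omega_{\mathfrak h}$ its orthogonal projections. Let $Tf(A_0,A_1)$ be the Chern–Simons form of two connections, so that $dTf=f(\Omega_{A_1})-f(\Omega_{A_0})$. Put
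$$C=I(\mathfrak h)\otimes\Lambda(y_1,\dots,y_r),\qquad dy_i=f_i|_{\mathfrak h}.$$
Cartan's theorem [GHV, Ch. X] says that $x_j\mapsto x_j(\Omega_{\mathfrak h})$, $y_i\mapsto Tf_i(\omega,\omega_{\mathfrak h})$ is a quasi-isomorphism $C\to C^*(\mathfrak g,\mathfrak h)$. It holds for reductive $\mathfrak g$ as well. We identify $H(C)$ with $H(\mathfrak g,\mathfrak h)$.

We also use the following standard principle.

**(U)** Cochains built from Chern–Weil and Chern–Simons forms lift to the $\mathfrak h$-basic Weil algebra of $\mathfrak g$, whose cohomology $I(\mathfrak h)$ is even. So two such odd cochains whose lifts have the same differential differ by a coboundary. Changing the images of exterior generators by coboundaries does not change the induced map in cohomology.

**Definition.** Let $V$ be the free $C$-module on even symbols $\delta x_j$ and odd symbols $\varepsilon_k$. Define a derivation $\delta:C\to V$, sending $x_j$ to $\delta x_j$, and a differential on $V$ by
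$$\delta y_i=\sum_k\frac{\partial F_i}{\partial z_k}(Z)\,\varepsilon_k,\qquad d(\delta x_j)=0,\qquad d\varepsilon_k=\delta Z_k .$$
By the chain rule, $\delta$ is a chain map. The *variation* of $\sigma$ is $\delta\sigma\in H(V)$.

The classes of zero variation form a subalgebra containing the image of $I(\mathfrak k)$. Call $y_i$ *inert* if $dy_i=0$ and $\delta y_i=0$.

**Lemma 1.** *Let $\sigma=[\sum_Sp_Sy_S]$, where the $y_S$ are distinct monomials in inert variables and the $p_S\in I(\mathfrak h)$ are homogeneous. If some $p_S$ has positive degree and is not in the ideal $(Z_k)$, then $\delta\sigma\neq0$.*

*Proof.* The inert variables split off as a tensor factor of $V$. So $\delta\sigma=0$ forces $\delta p_S=\sum b_k\,\delta Z_k+\sum f_i|_{\mathfrak h}\,\xi_i$, with $b_k\in I(\mathfrak h)$ and $\xi_i\in\sum_jI(\mathfrak h)\delta x_j$. Substitute $(\deg x_j)x_j$ for $\delta x_j$. Euler's identity gives $(\deg p_S)p_S\in(Z_k)$. ∎

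To interpret $\delta$, introduce
$$D_0=I(\mathfrak k)\otimes\Lambda(y),\quad dy_i=F_i(z);\qquad D=D_0\otimes I(\mathfrak h)\otimes\Lambda(v_k),\quad dv_k=Z_k-z_k .$$
The projection $\pi:D\to C$, $z\mapsto Z$, $v\mapsto0$, is a quasi-isomorphism. Write $F_i(Z)-F_i(z)=\sum_kF_{ik}\cdot(Z_k-z_k)$. Then $\iota(y_i)=y_i+\sum F_{ik}v_k$ defines a section of $\pi$, and $\pi F_{ik}=\partial_kF_i(Z)$.

Define $\chi:D\to C^*(\mathfrak g,\mathfrak h)$ by Chern–Weil forms on $z$ and $x$, and by
$$\chi(y_i)=Tf_i(\omega,\omega_{\mathfrak k}),\qquad\chi(v_k)=Tz_k(\omega_{\mathfrak k},\omega_{\mathfrak h}).$$
By (U), $\chi\iota$ induces Cartan's isomorphism. Moreover $\chi(D_0)\subset C^*(\mathfrak g,\mathfrak k)$.

Let $\delta_D:D\to V_D$ be the universal derivation vanishing on $D_0$. The module $V_D$ is free on the $\delta x_j$ and $\delta v_k$. The map $V_D\to C\otimes_DV_D=V$, $\delta v_k\mapsto\varepsilon_k$, is a quasi-isomorphism, and it carries $\delta_D\iota$ to $\delta$. Hence, if the cocycle $a\in D$ represents $\sigma$,
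$$\delta\sigma=0\iff\delta_Da\text{ is exact}.\tag{1}$$

## 3. Proof of Theorem A

### Zero variation implies finiteness

Let $M$ be connected and of finite type. There are finitely many homomorphisms $\pi_1M\to P/P_0$. So on one finite cover of $M$, the $P$-bundles of all the foliations reduce to $H$. Real cohomology injects into that of the cover. It therefore suffices to show that $\sigma$ takes finitely many values on flat $G$-bundles with an $H$-reduction. No transversality is needed.

*Reduction to one flat bundle.* This step follows [BG, BE]. The semialgebraic set $\operatorname{Hom}(\pi_1M,G)$ is a finite union of connected smooth manifolds. A smooth path in one of them gives a path $\omega_t$ of flat connections on a fixed bundle, on which we keep the $H$-reduction fixed.

For a relative cocycle $\kappa$, the derivative of $\kappa(\omega_t)$ is the pairing of the $d_{\omega_t}$-closed form $\dot\omega_t$ with the cocycle $X\mapsto i_X\kappa$ of $C^*(\mathfrak g,\mathfrak h;\mathfrak g^*)$. That complex is acyclic, because the Casimir element is invertible on $\mathfrak g^*$. So the derivative is exact, and finitely many flat bundles account for all values.

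*Varying the reduction.* Fix a flat bundle and a $K$-reduction. They determine $\phi_0:D_0\to\Omega(M)$. Since $G/K$ is contractible, every $H$-reduction is homotopic to one inside this $K$-reduction. It then gives an extension $\phi:D\to\Omega(M)$ of $\phi_0$, and the value of $\sigma$ is $[\phi(a)]$.

An arbitrary extension of $\phi_0$ consists of closed forms $\xi_j=\phi(x_j)$ and primitives $\phi(v_k)$ of $Z_k(\xi)-\phi_0(z_k)$. The tuple $([\xi_j])$ lies in the real algebraic set
$$\{Z_k([\xi])=[\phi_0(z_k)]\text{ for all }k\}\subset\bigoplus_jH^{2\deg x_j}(M).$$
This set is also a finite union of connected smooth manifolds.

Two extensions lying over the same piece are joined by a smooth path $\phi_t$ of extensions. Indeed, lift a path in the piece to a path $\xi(t)$ in a finite-dimensional space of closed forms, with the given endpoints. The forms $Z_k(\xi(t))-\phi_0(z_k)$ lie in a finite-dimensional space of exact forms, so they have primitives depending smoothly on $t$. Correct these by closed forms to match the endpoints.

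The derivative $\dot\phi_t$ is a derivation that commutes with $d$ and kills $D_0$. It therefore factors through $\delta_D$. By (1), $\dot\phi_t(a)$ is exact. So each piece contributes at most one value. ∎

### Nonzero variation gives infinitely many values

*Step 1.* Let $\Gamma$ be a torsion-free uniform lattice of $G$. Consider the bundle $N=\Gamma\backslash G/H\to B=\Gamma\backslash G/K$, with fibre $F=K/H$. Regard $\chi$ as a map $D\to\Omega(N)$, and put $V_N=\Omega(N)\otimes_DV_D$.

Integrating coefficients over $\Gamma\backslash G$ is a retraction $\Omega(N)\to C^*(\mathfrak g,\mathfrak h)$ of differential $C^*(\mathfrak g,\mathfrak h)$-modules. Hence $H(V_D)\to H(V_N)$ is injective, and $\delta_Da$ is not exact in $V_N$.

*Step 2.* We interpret $\delta_Da$ on a space of loops, using a fibrewise version of Sullivan's model of the free loop space [Su].

Arrange that $z_1,\dots,z_c$ is a basis of the linear invariants of $\mathfrak k$ vanishing on $\mathfrak h$. Then $v_1,\dots,v_c$ give a basis of $H^1(F)$. Choose $\gamma_1,\dots,\gamma_c$ in the abelian group $\pi_1F$ forming a basis of $H_1(F;\mathbb R)$. Let $\mathcal L$ be the Fréchet manifold of smooth loops that lie in a fibre of $N\to B$ and have class $0,\gamma_1,\dots$ or $\gamma_c$. The de Rham theorem holds on $\mathcal L$. Let $p:\mathcal L\to N$ be evaluation at $0$, and $\mathrm{ev}:\mathcal L\times S^1\to N$ the full evaluation.

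The inclusion $\Omega(\mathcal L)\otimes\Lambda(dt)\subset\Omega(\mathcal L\times S^1)$ is a quasi-isomorphism compatible with restriction to $t=0$. Also $\mathrm{ev}^*\chi=p^*\chi$ on $D_0$. By the lifting lemma for relative Sullivan algebras [FHT, §14], $\mathrm{ev}^*\chi$ is homotopic, relative to $D_0$ and to $t=0$, to a homomorphism
$$b\mapsto p^*\chi(b)+dt\wedge\bar b .$$
Here $b\mapsto\bar b$ is a derivation of degree $-1$ that kills $D_0$. It induces a map of differential $\Omega(N)$-algebras
$$\Psi:\operatorname{Sym}_{\Omega(N)}(V_N[1])\to\Omega(\mathcal L).$$
Let $S$ be the subcomplex of elements of total degree at most one in the closed degree zero generators $\bar v_1,\dots,\bar v_c$. We claim that $\Psi|_S$ is a quasi-isomorphism.

The space $F$ is simple and has Sullivan model $I(\mathfrak h)\otimes\Lambda(v)$. Over a point of $N$, the module $V_N$ becomes the complex of indecomposables of this model. Its cohomology is $\operatorname{Hom}(\pi_*F,\mathbb R)$. Because $\Psi$ comes from the evaluation map, it sends these classes to classes dual to the real homotopy of the based loop space $\Omega F$.

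By the Cartan–Serre theorem, those of positive degree freely generate the cohomology of each component of $\Omega F$. The affine functions of $\bar v_1,\dots,\bar v_c$ give exactly the functions on our $c+1$ components. So $\Psi|_S$ is a quasi-isomorphism on each fibre of $p$. The claim follows by Mayer–Vietoris for a finite good cover of $N$.

The complex $V_N[1]$ is a direct summand of $S$. Therefore $[\bar a]\ne0$ in $H(\mathcal L;\mathbb R)$.

*Step 3.* By Thom's theorem, $\bar a$ has nonzero integral over some closed connected oriented manifold $X$ mapped to $\mathcal L$. Put $Y=X\times S^1$. We obtain a smooth map $s:Y\to N$ with $\int_Ys^*\sigma\neq0$, whose projection $Y\to B$ does not depend on $t\in S^1$. The maps $s_m(x,t)=s(x,mt)$ all cover the same map $Y\to B$, and
$$\int_Ys_m^*\sigma=m\int_Ys^*\sigma .$$

*Step 4.* Let $Q\to Y$ be the pull-back of the principal $K$-bundle $\Gamma\backslash G\to B$. Then $Q\times_KG$ is a flat principal $G$-bundle, and each $s_m$ is a section of $Q\times_KG/H$.

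If $G/P$ is compact, put $G'=K$; otherwise put $G'=G$. In both cases $G'$ is transitive on $G/P$, in the first by Montgomery's theorem. Let $M=Q\times_{\mathrm{Ad}}G'$ be the associated bundle of groups, and pull the flat bundle back to $M$. (A noncompact group factor is used in a similar way in [AN].)

For $g\in M$ over $y\in Y$, the formula $g\mapsto g\cdot s_m(y)$ defines a section of the associated $G/H$-bundle, and hence of the $G/P$-bundle. On each fibre of $M\to Y$, the latter section is an orbit map $G'\to G/P$, which is a submersion. So it defines a $(G,G/P)$-foliation $\mathcal F_m$.

On the unit section $Y\subset M$, the $H$-reduction is $s_m$. Thus $\int_Y\Delta_{\mathcal F_m}(\sigma)=m\int_Ys^*\sigma$. The manifold $M$ has finite type, and is closed if $G'=K$. ∎

## 4. The Godbillon–Vey class of a flag manifold

From now on $\mathfrak p=\mathfrak l\oplus\mathfrak n$ is parabolic. Let $\theta$ be the Cartan involution, with $\theta\mathfrak l=\mathfrak l$ and $\mathfrak h=\mathfrak l\cap\mathfrak k$. Let $\mathfrak a$ be the split centre of $\mathfrak l$, and put
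$$\lambda=\operatorname{tr}\operatorname{ad}|_{\mathfrak n}\in I(\mathfrak l),\qquad\mathfrak m=\ker\lambda\subset\mathfrak l .$$
For maximal $\mathfrak p$, this $\mathfrak m$ is the Langlands factor. Using a complement to $\mathfrak m$ in $\mathfrak a$, write $I(\mathfrak m)=\mathbb R[u_1,\dots,u_{r-1}]$ and $I(\mathfrak l)=I(\mathfrak m)[\lambda]$.

Choose each $f_i$ and $u_j$ to be *even* or *odd* under $\theta$. We use two classical facts.

**(F1)** The odd $f_i$ vanish on $\mathfrak k$. On a Cartan subalgebra of $\mathfrak k$, the even $f_i$ restrict to basic invariants of a finite real reflection group [Sp, §6]. So they are $\operatorname{rank}\mathfrak k$ in number, form a regular sequence in $I(\mathfrak k)$, and have squarefree Jacobian. The same holds for the $u_j$ and the pair $(\mathfrak m,\mathfrak h)$.

**(F2)** By Borel's theorem, $I(\mathfrak l)/(f_i)$ complexifies to the cohomology of the complex flag manifold $G_{\mathbb C}/P_{\mathbb C}$, of complex dimension $q$. The element $\lambda$ is a nonzero multiple of a Kähler class. The Jacobian $\mathcal J=\det\partial f/\partial(u,\lambda)$ is a nonzero multiple of the Euler class $\det\operatorname{ad}|_{\mathfrak n}$, and spans the top degree.

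The projection $\omega_{\mathfrak p}$ along $\theta\mathfrak n$ induces a Bott connection. Since $\mathfrak n$ acts nilpotently on $\mathfrak g/\mathfrak p$, its characteristic forms are those of $\omega_{\mathfrak l}$. Put $\eta=\lambda(\omega_{\mathfrak l})$. Up to a nonzero constant, $GV=[\eta\,(d\eta)^q]$. The form $d\eta$ is nondegenerate on $\mathfrak g/\mathfrak l$, so $\eta(d\eta)^q$ is a volume element of $\mathfrak g/\mathfrak m$.

**Lemma 2.** *Up to a nonzero constant, $GV$ is represented in $C$ by*
$$\det\Big(\frac{\partial f_i}{\partial u_1},\dots,\frac{\partial f_i}{\partial u_{r-1}},\ (\deg f_i)\,y_i\Big)_{1\le i\le r}\Big|_{\mathfrak h}.\tag{2}$$

*Proof.* By (F2), we can write $\lambda^{q+1}=\sum a_if_i$ in $I(\mathfrak l)$. For $A$ on the segment from $\omega_{\mathfrak l}$ to $\omega_{\mathfrak h}$, the cochain
$$\lambda(A)\,\lambda(\Omega_A)^q-\sum a_i(\Omega_A)\,Tf_i(\omega,A)$$
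is closed and $\mathfrak h$-basic. Its class is independent of $A$, by the usual cylinder argument.

At $A=\omega_{\mathfrak l}$ the sum is $\mathfrak l$-basic of degree $2q+1>\dim\mathfrak g/\mathfrak l$, so it vanishes. At $A=\omega_{\mathfrak h}$ the first term vanishes. Hence $[\eta(d\eta)^q]=-[\sum a_i|_{\mathfrak h}\,y_i]$.

By (F2), $\mathcal J$ is congruent to a nonzero multiple of $\lambda^q$ modulo $(f_i)$. Since $\lambda|_{\mathfrak h}=0$, we may therefore expand $\lambda\mathcal J$ instead of $\lambda^{q+1}$. Euler's identity gives $\lambda\mathcal J=\det(\partial f_i/\partial u,\,(\deg f_i)f_i)$, which yields (2). ∎

By Cartan's theorem and (F1),
$$H(\mathfrak m,\mathfrak h)=E\otimes\Lambda T,\qquad E=I(\mathfrak h)/(u_j|_{\mathfrak h}),$$
where $T$ has one basis element for each odd $u_j$. Let $T'\subset T$ be spanned by the linear parts, in the variables $u$, of the odd $f_i|_{\mathfrak m}$.

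By (U), restriction from $\mathfrak g$ to $\mathfrak m$ sends $y_i$ to this linear part if $f_i$ is odd, and to $0$ if $f_i$ is even. For odd $f_i$, the element $y_i$ is closed. Consequently
$$\operatorname{im}\big(H(\mathfrak g,\mathfrak h)\to H(\mathfrak m,\mathfrak h)\big)=E\otimes\Lambda T'.\tag{3}$$

Recall that $\eta(d\eta)^q$ is a volume element of $\mathfrak g/\mathfrak m$. By Poincaré duality in $H(\mathfrak g,\mathfrak h)$, its class is nonzero exactly when the image (3) contains the top class. Thus
$$GV\ne0\text{ in }H(\mathfrak g,\mathfrak h)\iff T'=T.\tag{4}$$
In that case $GV$ is nonzero on $\Gamma\backslash G/H$, by the retraction in Step 1.

## 5. Proof of Theorem B

### 5.1. The cases with $T'=T$

If $\dim\mathfrak a\ge2$, then $\mathfrak m$ has an odd linear generator, so $T'\ne T$. We may thus assume that $\mathfrak p$ is maximal, and hence that $\mathfrak g$ is simple.

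If $\mathfrak g$ has a compact Cartan subalgebra, it has no odd generators. Then $T'=T$ means that $\mathfrak m$ has a compact Cartan subalgebra. The remaining simple algebras are the following.

* **$\mathfrak{sl}_n(\mathbb R)$ and $\mathfrak{sl}_n(\mathbb H)$.** The odd generators are the traces of odd powers, and $\mathfrak m=\mathfrak{sl}_k\oplus\mathfrak{sl}_{n-k}$ with $k\le n-k$. We have $T'=T$ exactly when the smaller factor has no cubic invariant. This means $k\le2$ over $\mathbb R$, and $k=1$ over $\mathbb H$.

* **$\mathfrak{so}(p,p')$ with $p,p'$ odd and $p+p'=2n\ge8$.** The only odd generator is the Pfaffian, of degree $n$. Here $\mathfrak m=\mathfrak{sl}_k(\mathbb R)\oplus\mathfrak{so}(p-k,p'-k)$. For $k=1$ we have $T=0$. For $k=2$, $\mathfrak m$ has an odd generator of degree $n-2$, and for $k\ge3$ one of degree $3$. So only $k=1$ qualifies. Smaller values of $p+p'$ occur in the other families.

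* **$\mathfrak e_{6(6)}$ and $\mathfrak e_{6(-26)}$.** The odd generators have degrees $5$ and $9$. Unless $\mathfrak m$ is $\mathfrak{so}(5,5)$ or $\mathfrak{so}(9,1)$, it has an odd cubic generator. In those two cases $T$ is spanned by the Pfaffian. The trace of the fifth power in the representation $27=1+10+16$ restricts to a nonzero multiple of it, so $T'=T$.

* **Complex $\mathfrak g$.** Here $T'=T$ means that the complex invariants of $\mathfrak g$ surject onto those of $[\mathfrak l,\mathfrak l]$. Counting quadratic invariants shows that $[\mathfrak l,\mathfrak l]$ is zero or simple. Comparing degrees leaves $A_{n-1}\subset A_n$, $B_{n-1}\subset B_n$, $C_{n-1}\subset C_n$ and both $A_1\subset G_2$. In these cases the characteristic polynomial or the Killing form shows surjectivity.

This is exactly the union of (I) and (II). By (4), statement (III) follows.

### 5.2. Case (I)

Here $q=\dim K/H$ is even, so $\operatorname{rank}\mathfrak k-\operatorname{rank}\mathfrak h$ is even. By (F1) and $T'=T$, this difference is at most $1$. So the ranks agree, and $\mathfrak g$ has exactly one more odd generator than $\mathfrak m$.

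Take the odd $u_j$ to be restrictions of odd $f_i$, and let $f_r$ be the remaining odd generator. The derivative of an even generator with respect to an odd one vanishes on $\mathfrak h$, and conversely. So (2) involves only the $y_i$ with $f_i$ odd, and these are inert. The coefficient of $y_r$ is a nonzero multiple of
$$\mathcal J_0=\det(\partial f^{\rm even}/\partial u^{\rm even})|_{\mathfrak h}.$$

In cases (a)–(e), $\deg f_r$ is respectively $q/2+1$, at most $n$, $2n-1$, $9$, and $q/2+1$. It is always at most $q$. Hence $\deg\mathcal J_0=q+1-\deg f_r>0$.

The same block structure shows that $\mathcal J_0$ divides $\mathcal J|_{\mathfrak h}$. The latter is a nonzero multiple of $e^2$, where $e\in I(\mathfrak h)$ is the Pfaffian of $\mathfrak k/\mathfrak h\cong\mathfrak g/\mathfrak p$.

On a common Cartan subalgebra of $\mathfrak h$ and $\mathfrak k$, the chain rule shows that $\mathcal J_0$ divides the squarefree Jacobian in (F1). Therefore $\mathcal J_0$ divides $e$.

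Since $K/H$ has nonzero Euler characteristic, $e\notin(Z_k)$. Hence $\mathcal J_0\notin(Z_k)$. Lemma 1 gives $\delta GV\ne0$, and Theorem A proves (I).

### 5.3. Case (II)

For projective space, take the $f_i$ to be the coefficients of the characteristic polynomial, with $f_r=\det$. Then (2) is a constant multiple of $y_r$. The polynomial $F_r$ is either zero or the square of the Pfaffian, which vanishes on $\mathfrak h$. So $\delta y_r=0$.

Now suppose that $\mathfrak g$ and $\mathfrak m$ have compact Cartan subalgebras. We construct an explicit primitive of $\delta GV$.

Let $\mathfrak s$ be the complexification of a Cartan subalgebra of $\mathfrak h$. The Cartan subalgebra $\mathfrak s\oplus\mathfrak a_{\mathbb C}$ is not maximally compact, so it has a real root. The corresponding Cayley transform [Kn, VI.7] fixes $\mathfrak s$. It produces a Cartan subalgebra $\mathfrak t$ of $\mathfrak k_{\mathbb C}$ and a noncompact root $\beta$ with $\mathfrak s=\ker\beta$. Recall that compactness is a $\mathbb Z/2$-grading of the root lattice, in which the compact roots are the even ones.

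A *wall* is a hyperplane $\Pi=\mathfrak s\cap\ker\alpha$, for a root $\alpha\ne\pm\beta$. The roots vanishing on $\Pi$ form a rank two system $\Phi_\Pi$ containing $\beta$. Its type is the *type* of the wall.

Write (2) as $\sum a_iy_i$, with $a_i\in I(\mathfrak h)\subset\mathbb C[\mathfrak s]$. The $a_i$ have three properties.

1. $\sum a_if_i=0$ on $\mathfrak s$, because (2) is closed.
2. They are invariant under reflections in roots orthogonal to $\beta$, because they come from $I(\mathfrak m)$.
3. They vanish on walls of type $A_2$. At a generic point of such a wall the $u_j$ are local coordinates on $\mathfrak s$, whereas the $df_i$ annihilate two independent coroots. So the minors of size $r-1$ vanish.

Each system $\Phi_\Pi$ of type $A_2$ has exactly one compact root $\gamma$ with $\gamma(\beta^\vee)=1$. Let $\mathcal A$ be the set of these roots. Define
$$\psi=-\frac32\sum_{\gamma\in\mathcal A}\frac1{\gamma|_{\mathfrak s}},\qquad\varphi_i=da_i+\psi\,a_i\,\beta .$$
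Here the ordinary differential $da_i$ is extended to $\mathfrak t$ by zero on $\beta^\vee$. By property 3, $\varphi_i$ is a polynomial map $\mathfrak s\to\mathfrak t^*$.

**Claim.** *For every compact root $\alpha$, the function $\varphi_i(\alpha^\vee)$ vanishes on $\Pi=\mathfrak s\cap\ker\alpha$.*

Suppose first that $\Pi$ has type $A_2$. We may assume $\alpha\in\mathcal A$. Write $a_i=\alpha|_{\mathfrak s}\,a_i'$. On $\Pi$,
$$\varphi_i=a_i'\big(\alpha-\tfrac12\beta-\tfrac32\beta\big)=a_i'(\alpha-2\beta),$$
which annihilates $\alpha^\vee$.

In the other types, $\Phi_\Pi$ contains a root $\mu\perp\beta$. By property 2, $da_i$ annihilates both $\mu^\vee$ and $\beta^\vee$ along $\Pi$. So it suffices to show that $\alpha\perp\beta$ or $\psi|_\Pi=0$.

* *Type $A_1\times A_1$.* Here $\alpha=\pm\mu$.

* *Type $G_2$.* Here $\mathcal A$ is empty.

* *Type $B_2$, with $\mu$ compact.* If $\beta$ were long, $\beta+\mu$ would be twice a root, and $\mu$ would be noncompact. So $\beta$ is short. The other roots $\pm\beta\pm\mu$ are noncompact, and $\alpha=\pm\mu$.

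* *Type $B_2$, with $\mu$ noncompact.* Let $\gamma\in\mathcal A$. If $\beta$ is short, $\beta^\vee+\mu^\vee$ is twice a coroot. If $\beta$ is long, $\beta^\vee+\mu^\vee$ is the coroot of a short root, and $\gamma$ is long. Either way $\gamma(\beta^\vee+\mu^\vee)$ is even, so $\gamma(\mu^\vee)$ is odd. Thus $s_\mu\gamma$ is noncompact, and $\gamma\mapsto\beta-s_\mu\gamma$ permutes $\mathcal A$. On $\Pi$ this permutation changes the sign of each $\gamma$. Hence $\psi|_\Pi=0$.

This proves the claim.

Along $\mathfrak s$, write $\varphi_i=\sum_kc_{ik}\,dz_k$ by Cramer's rule. The denominator is the Jacobian of the $z_k$ on $\mathfrak t$, a multiple of the product of the positive compact roots. Its order along a wall $\Pi$ is the number of positive compact roots in $\Phi_\Pi$.

These roots are linearly independent, because the even roots of a nontrivially graded rank two system form a system of type $\emptyset$, $A_1$ or $A_1\times A_1$. Along $\Pi$, their coroots are annihilated by all the $dz_k$ and, by the claim, by $\varphi_i$. So the numerator vanishes to at least the same order. Hence $c_{ik}\in\mathbb C[\mathfrak s]$.

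Next, $\sum_i(a_i\,df_i+f_i\varphi_i)=0$ as a map $\mathfrak s\to\mathfrak t^*$. On vectors in $\mathfrak s$, this is the derivative of property 1. On $\beta^\vee$, it follows from $df_i(\beta^\vee)=0$ and property 1.

We have obtained the identities
$$\sum_kc_{ik}\frac{\partial Z_k}{\partial x_j}=\frac{\partial a_i}{\partial x_j},\qquad\sum_i\Big(a_i\frac{\partial F_i}{\partial z_k}(Z)+f_i\,c_{ik}\Big)=0 .$$
They are linear equations in the $c_{ik}$ with coefficients in $I(\mathfrak h)$. After averaging over the Weyl group of $H$ and taking real parts, we may assume $c_{ik}\in I(\mathfrak h)$. The identities then say that
$$\delta\Big(\sum_ia_iy_i\Big)=-d\Big(\sum_{i,k}c_{ik}\,y_i\varepsilon_k\Big).$$
So $\delta GV=0$, and Theorem A proves (II). ∎

## 6. Proof of Theorem C

By Vey's basis theorem, $H(WO_q)$ is spanned by Pontryagin classes and by *exotic* classes $h_Ic_J$ with $\min I+|J|\ge q+1$. The use of hard Lefschetz in the next lemma follows Pittie [Pi].

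**Lemma 3.** *Suppose that $\dim\mathfrak a\ge2$, and that all odd generators $g_j$ of $I(\mathfrak l)$ have degree at most $(q+1)/2$. Then all exotic classes vanish in $H(\mathfrak g,\mathfrak h)$.*

*Proof.* Let $R=C^*(\mathfrak g,\mathfrak l)$. It vanishes above degree $2q$, and $R^{2q}=\mathbb R\,(d\eta)^q$. We evaluate elements of $I(\mathfrak l)$ on $\Omega_{\mathfrak l}$, and put $\tau_j=Tg_j(\omega_{\mathfrak h},\omega_{\mathfrak l})$, so that $d\tau_j=g_j$.

For odd $i$, the polynomial $c_i$ is $\theta$-odd. So $c_i=\sum a_{ij}g_j$, summed over $j$ with $\deg g_j\le i$. By (U), we may take $h_i=\sum a_{ij}\tau_j$.

Let $i=\min I$ and $I'=I\setminus\{i\}$. Then
$$\deg(a_{ij}c_J)\ge q+1-\deg g_j\ge(q+1)/2.$$
By (F2) and hard Lefschetz, $a_{ij}c_J=d\eta\wedge m_j+dr_j$, with $m_j,r_j\in R$ and $dm_j=0$.

For $i'\in I'$, the products $r_jg_j$, $r_jc_{i'}$ and $m_jc_{i'}$ lie in $R$ in degree above $2q$, so they vanish. Therefore
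$$d\Big(\sum_j(\eta m_j+r_j)\tau_jh_{I'}\Big)=h_Ic_J-\eta\Big(\sum_jm_jg_j\Big)h_{I'} .$$
The last sum lies in $R$ in degree at least $2q$. So $h_Ic_J$ is cohomologous to a multiple of $\eta(d\eta)^qh_{I'}$.

Let $T''\subset T$ be spanned by the generators of degree greater than one. It is a proper subspace, since $\dim\mathfrak a\ge2$. It contains $T'$, and it contains $h_{i'}|_{\mathfrak m}$ for $i'\geq3$. By (3), $\eta(d\eta)^qh_{I'}$ pairs to zero with all of $H(\mathfrak g,\mathfrak h)$. By Poincaré duality it is exact. ∎

**Proof of (1).** For minimal $\mathfrak p$, we have $\mathfrak g/\mathfrak p\oplus\mathfrak a\cong\mathfrak g/\mathfrak k$ as $H$-modules, with $\mathfrak a$ trivial. So the Pontryagin classes come from $I(\mathfrak k)$ and are finite.

The odd generators of $I(\mathfrak l)$ are linear. In real rank at least two, Lemma 3 shows that the exotic classes vanish. In rank one, $\dim\mathfrak g/\mathfrak h=2q+1$, so they are multiples of $GV$. The rank one algebras in case (I) are exactly the $\mathfrak{so}(2a+1,1)$.

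**Proof of (2).** The Borel case follows from (1). Otherwise $\mathfrak h$ is nonabelian and has nonzero centre, so its Killing form $B_{\mathfrak h}$ is nonzero and degenerate.

The first Pontryagin class is a nonzero multiple of $B_{\mathfrak k}|_{\mathfrak h}-B_{\mathfrak h}$. Since $\mathfrak k$ is simple, the quadratic part of $(Z_k)$ is spanned by the definite form $B_{\mathfrak k}|_{\mathfrak h}$. So this class lies outside $(Z_k)$, and Lemma 1 applies.

**Proof of (3).** Here $\mathfrak h=\bigoplus\mathfrak{so}(n_i)$. Call a block *large* if $n_i>1$. Let $s_m^{(i)}$ be the trace of the $m$-th power of the $i$-th block.

Since $\mathfrak g/\mathfrak p\cong\mathfrak k/\mathfrak h$, the components of the Pontryagin character are, modulo the image of $I(\mathfrak k)$, nonzero multiples of the $\operatorname{tr}(\operatorname{ad}_{\mathfrak h}X)^m$. For $m=2$ and $m=4$ these are
$$\sum_i(n_i-2)s_2^{(i)}\qquad\text{and}\qquad\sum_i\Big((n_i-8)s_4^{(i)}+3\big(s_2^{(i)}\big)^2\Big).$$

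If two large blocks have different sizes, the first polynomial is not a multiple of $\sum s_2^{(i)}$. It then lies outside $(Z_k)$.

Suppose there are at least two large blocks, all of the same size, and this size is at least $4$. Take a point of the complexified torus whose squared coordinates are $(1,0)$ in one block, $(\zeta,\zeta^2)$ in another, and zero elsewhere, with $\zeta=e^{2\pi i/3}$. All $Z_k$ of degree at most $4$ vanish there, but the second polynomial does not. In both situations Lemma 1 gives a Pontryagin class that is not finite.

In the remaining cases there is at most one large block, or the large blocks all have size $2$, or all have size $3$. Then $\operatorname{tr}(\operatorname{ad}_{\mathfrak h}X)^m$ is a symmetric polynomial in the squared torus coordinates. It comes from $I(\mathfrak k)$, so the Pontryagin classes are finite.

If $k\ge3$, then $q\ge2\max n_i+1$, and Lemma 3 shows that the exotic classes vanish.

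If $k=2$, three cases remain. Projective space has all classes finite, by [BG, He]. The case $(2,2)$ is Theorem B(b).

For $(3,3)$, index the coefficients $f_i$ of the characteristic polynomial by their degrees. Then
$$H(C)=\mathbb R[x,x']/(x+x',xx')\otimes\Lambda(y_3,y_5,y_6),$$
where $x,x'$ are the quadratic invariants of the two blocks, and $y_3,y_5,y_6$ are inert.

In $H(\mathfrak m,\mathfrak h)=\Lambda(\tau,\tau')$, the element $y_3$ restricts to $\tau+\tau'$. The cochain $h_3$ restricts to a nonzero multiple of $\tau-\tau'$, since $\mathfrak g/\mathfrak p$ is the tensor product of one block with the dual of the other. Hence $h_1h_3c_1^9\cdot y_3\neq0$.

The nonzero class $h_1h_3c_1^9$ has degree $24$, and $H^{24}(C)$ is spanned by $xy_5y_6$. Since $x\notin(Z_k)=(x+x',xx')$, Lemma 1 shows that it is not finite.

Whenever a class is not finite, Theorem A supplies a closed manifold on which it takes infinitely many values. ∎
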